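\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Delay and Throughput in Quantum Networking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A qubit cannot be sent before it exists, but part of its protection can.
We determine what this is worth when a stream of qubits must cross a packet erasure link within a deadline $T$, without feedback or assistance.
For independent erasures, we find the exact exponent with which the error decays in $T$, for every mixture of classical and quantum traffic.
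For quantum traffic it exceeds the best block coding exponent at every rate below capacity, which is impossible for classical traffic.
For a link that erases a burst of $B$ packets or $N$ arbitrary packets in each window of $W$, we find the exact quantum throughput.
When positive, it is $K/(K+2B)$ with $K=\min\{T-N+1,\,W-N-B\}$.
\end{abstract}

\section{Introduction}

In 1967, Mark Pinsker showed that a stream of bits, sent without feedback and decoded with a fixed delay, obeys the same sphere-packing bound as a block code of that length \cite{pinsker}\cite{sahai}.
Packet networks later prompted a worst-case version of the problem \cite{martinian}\cite{badr}.
Specifically, if each window of $W>T$ packets loses a burst of $B$ or any $N$ packets, the best throughput with deadline $T\ge B$ is $(T-N+1)/(T-N+1+B)$ \cite{fong}\cite{krishnan}.
These two results describe the service that a classical link can offer.

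In a position paper, Sun \cite{sun} called for a system theory of backlog, delay, and throughput in quantum networks, and raised the problems of modeling the service of a quantum channel and of multiplexing classical and quantum information.
The subsequent queueing analyses give tail bounds \cite{sun2} and show that stored entanglement shortens the waiting time \cite{dai}\cite{marano}, but they do not optimize over codes.
On the coding side, the capacities of the erasure channel are known \cite{bennett}\cite{devetakshor}, and block error exponents are studied in \cite{cheng}\cite{mao}.
Closest to our setting are the codes that use entanglement given beforehand \cite{brun}\cite{grassl}\cite{ghw}, and the secret sharing schemes that hand out some shares before the secret is known \cite{lie}\cite{shibata}.
In a sustained stream, however, whatever is sent in advance competes with the data on the same lossy link.
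To our knowledge, the resulting tradeoff between delay and throughput has not been determined.

We determine it in both models.
For erasure probability $p$, classical rate $C$, and quantum rate $Q$, the optimal error is $e^{-TD(a\|p)+o(T)}$, where $a$ solves
\[
C+\Big(1+\frac{\min\{a,\,2-2p-a\}}{1-2p}\Big)Q=1-a .
\]
For the window model, the optimal quantum throughput is the one stated in the abstract.
The converses hold for all causal encoders with unlimited quantum memory.

The link model and the tools are set out in Sec.~\ref{streams}.
The two theorems are proved and compared with earlier codes in Sec.~\ref{limits}.
The open cases are listed in Sec.~\ref{conclusion}.

\section{The Quantum Streams}\label{streams}

\subsection{Quantum Links}

A qudit has dimension $d$, a digit takes $d$ values, and entropies are in base $d$.
A \emph{pair} is a maximally entangled state $\ket{\Phi}$ of two qudits, one at each end of the link.

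In each slot $t\ge0$, the sender obtains $k$ qudits $S_t$, maximally entangled with a reference $R_t$, and $c$ uniform digits $M_t$.
All these inputs are independent.
In each slot $t\ge-t_0$, she applies an arbitrary quantum operation to her memory and the new data, and emits a packet $X_t$ of $n$ qudits.
The first $t_0$ slots form a finite warm-up.
Each packet is either delivered intact or erased, and only the receiver learns which.
There is no feedback, no side channel, and no initial entanglement.

By the end of slot $t+T$, the receiver outputs $\hat S_t$ and $\hat M_t$.
The \emph{error} at $t$ is the larger of $\Pr[\hat M_t\ne M_t]$ and one minus the entanglement fidelity of $R_t\hat S_t$.
The rates are $C=c/n$ and $Q=k/n$.
The code designer chooses $n$, $d$, and $t_0$.
We consider two links.

\begin{enumerate}[wide, labelindent=0pt]
\item \emph{Memoryless link.}
The packets are erased independently with probability $p\in(0,1/2)$, and the error is averaged over the erasures.

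\item \emph{Sliding-window link.}
Let $1\le N\le B<W$.
An erasure pattern is $(W,B,N)$-\emph{admissible} if, in every $W$ consecutive slots, the erasures number at most $N$ or form a single run of length at most $B$.
The error must be zero for every admissible pattern.
\end{enumerate}

\subsection{Quantum Codes}

In the constructions, $d$ is a large power of two and $\mathbb F$ is the field with $d^2$ elements.
We use the quantum MDS codes of \cite{gbr}: for $3\le\ell\le d$ and $2r<\ell$, there is a code that maps $\ell-2r$ qudits to $\ell$ qudits and corrects any $r$ erasures.

A classical streaming encoder sends a symbol and keeps a copy for later parities, which a quantum encoder cannot do.
We get around this with the coherent teleportation and superdense coding of \cite{harrow}\cite{dhw}, arranged to preserve the timing of a classical code.
Consider a systematic block code over $\mathbb F$ with codewords $(y_0,\dots,y_{m-1})$.
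It begins with $v$ \emph{background} information symbols, continues with $u$ \emph{urgent} information symbols, and ends with the parities.

\begin{lemma}\label{coherent}
There is a protocol that consumes $m+u$ pairs, sends one qudit at each position, and accepts one data qudit at each urgent position, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The data qudit at position $i$ is recovered exactly as soon as the positions received so far determine $y_i$.
\item If the received positions determine the whole codeword, the two ends hold $2(u+v)$ pairs when the block ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the Weyl operators $\sigma_g$ by $g\in\mathbb F$, and let $\ket{\Phi_g}=(\sigma_g\otimes I)\ket\Phi$ be the Bell basis.
At each information position, the sender creates a register of two qudits that holds $y_i$.
At a background position, she prepares it in the uniform superposition.
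At an urgent position, she takes the data qudit $S$ and her half $A$ of a pair.
Their state is
\[
\ket\psi_S\ket\Phi_{AA'}=\frac1d\sum_g\ket{\Phi_g}_{SA}\,\sigma_g^\dagger\ket\psi_{A'},
\]
where $\psi$ includes the reference, and she rotates $\ket{\Phi_g}$ to $\ket g$ without measuring.

At every position $i$, she then applies $\sigma_{y_i}$ to her half of another pair, controlled on her registers, and sends this half.
If it arrives, the receiver holds $\ket{\Phi_{y_i}}$ and rotates it to $\ket{y_i}$.
Let $\mathbf g$ be the string of information symbols so far.
At any time, the state is proportional to
\[
\sum_{\mathbf g}\ket{\mathbf g}
\bigotimes_{i\text{ urgent}}\sigma_{y_i}^\dagger\ket{\psi_i}
\bigotimes_{i\text{ received}}\ket{y_i}
\bigotimes_{i\text{ erased}}\ket{\Phi_{y_i}} .
\]
Once an urgent $y_i$ is a function of the received symbols, the receiver applies $\sigma_{y_i}$ controlled on them.
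Then $\ket{\psi_i}$ factors out, which proves (i).

In case (ii), the map from $\mathbf g$ to the received symbols is injective, so he can turn these symbols into $\ket{\mathbf g}\ket0$ reversibly.
We have $\ket{\Phi_g}=(I\otimes\sigma_g^{\mathsf T})\ket\Phi$, and he still holds his half of each erased pair.
Controlled on $\mathbf g$, he applies $(\sigma_{y_i}^{\mathsf T})^{-1}$ to that half, and the erased pairs factor out.
What remains is $\sum_{\mathbf g}\ket{\mathbf g}\ket{\mathbf g}$, i.e., $2(u+v)$ pairs.
\end{proof}

A block protocol becomes a \emph{lane} by the usual diagonal interleaving.
A new block starts in every slot $s$, and its position $i$ is sent in slot $s+i$.
Dummy data are used before slot $0$.
A \emph{coherent lane} runs Lemma~\ref{coherent}, so it occupies $m$ qudits of each packet and accepts $u$ qudits per slot.
The pairs returned by the block that starts at $s$ are available to the block that starts at $s+m$.
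A \emph{classical lane} sends each symbol as two qudits in the standard basis.

\subsection{Quantum Entropies}

We use strong subadditivity in two forms \cite{wilde}: conditioning does not increase entropy, and $H(U|V)+H(U|V')\ge0$ for disjoint systems $U,V,V'$ (weak monotonicity).

Suppose the error at $t$ is at most $\varepsilon\le1/2$, and $Y$ contains everything received up to slot $t+T$.
Let $\delta=2h(\varepsilon)+(4k+c)\varepsilon$, with $h$ the binary entropy.
Then
\begin{equation}\label{fano}
H(R_t|Y)\le-k+\delta,\qquad H(M_t|Y)\le\delta .
\end{equation}
The second bound is Fano's inequality.
The first follows from data processing, the quantum Fano inequality $H(R_t\hat S_t)\le h(\varepsilon)+2k\varepsilon$, and $H(\hat S_t)\ge k-H(R_t\hat S_t)$.
For random erasures, the entropies are averaged over the pattern.

Fix a horizon $L$, and let $R=R_0\cdots R_{L-1}$ and $M=M_0\cdots M_{L-1}$.
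For a set of slots $\cS$, let $X_\cS$ be the packets with indices in $\cS\cap[0,L)$.
Their joint state with $R$ and $M$ does not depend on the erasures, since there is no feedback.
Terms $O(1)$ may depend on the code but not on $L$.

Suppose the error is at most $\varepsilon$ at every $t$ when $\cS$ is the received set.
We sum \eqref{fano} over $t$, drop the $t_0+T$ packets outside $[0,L)$, and condition on $M$.
This gives
\begin{equation}\label{sum}
-\Ex H(R|X_\cS M)\ge(k-\delta)L-O(1).
\end{equation}

The next lemma converts the deadline into an entropy bound.
A genie gives the receiver a good past $\cG$, while the future $\cA$ is always bad.
Classical converses use related genies \cite{sahai}\cite{fongmux}.
Here the conditional entropy of a packet can be negative, because the code may spend stored entanglement, and the proof must account for where that entanglement came from.

\begin{lemma}\label{genie}
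Let $\cA\subseteq\cG$ be random sets of slots.
For each $t\ge0$, given $\cG\cap(-\infty,t)$, let $t\in\cA$ with probability $\alpha$ and $t\in\cG$ with probability $\beta>0$.
Suppose that the error at each $t$ is at most $\varepsilon$ when the received slots are those of $\cG$ before $t$ and those of $\cA$ in $[t,t+T]$.
Then
\begin{multline*}
\Ex H(X_\cA)\ge(2k+c-2\delta)L\\
+\frac\alpha\beta\big(\Ex H(X_\cG R|M)-kL\big)-O(1).
\end{multline*}
\end{lemma}

\begin{proof}
Let $Z_t$ consist of $R_{<t}$, $M_{<t}$, and the packets of $\cG$ before $t$.
Let $F_t$ be the packets of $\cA$ in $[t,L+T)$.
For fixed sets, define
\[
\Psi_t=H(F_t|Z_t),\qquad \eta_t=H(X_t|Z_tR_tM_t).
\]
We have $\Psi_t=I(R_tM_t;F_t|Z_t)+H(F_t|Z_tR_tM_t)$.

By causality, $R_tM_t$ is independent of $Z_t$, so $H(R_tM_t|Z_t)=k+c$.
By \eqref{fano}, $\Ex H(R_tM_t|Z_tF_t)\le-k+2\delta$.
Hence the first term has mean at least $2k+c-2\delta$.

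If $t\in\cA$, the second term equals $\eta_t+\Psi_{t+1}$ by the chain rule.
Otherwise it is at least $\Psi_{t+1}$, because $Z_{t+1}$ contains $Z_tR_tM_t$.
The number $\eta_t$ depends only on $\cG\cap(-\infty,t)$.
Thus
\begin{equation}\label{step}
\Ex\Psi_t-\Ex\Psi_{t+1}\ge2k+c-2\delta+\alpha\,\Ex\eta_t .
\end{equation}

The chain rule also gives $\Ex H(Z_{t+1})-\Ex H(Z_t)=k+c+\beta\,\Ex\eta_t$.
Since $H(Z_L)-H(Z_0)=cL+H(X_\cG R|M)+O(1)$, we get
\[
\beta\sum_{t=0}^{L-1}\Ex\eta_t=\Ex H(X_\cG R|M)-kL+O(1).
\]
Now sum \eqref{step} over $0\le t<L$, and use $\Psi_0\le H(X_\cA)+nT$ and $\Psi_L\ge-nT$.
\end{proof}

We also need the entropic argument for the quantum Singleton bound \cite{cerf}\cite{ghw}.

\begin{lemma}\label{singleton}
If $\cE_1,\cE_2,\cJ$ partition $[0,L)$, then
\[
\sum_{i=1,2}H(X_\cJ|X_{\cE_i}M)\ge-\sum_{i=1,2}H(R|X_{\cE_i}X_\cJ M).
\]
\end{lemma}

\begin{proof}
Fix the value of $M$.
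By weak monotonicity, $H(X_\cJ|X_{\cE_2})\ge-H(X_\cJ|X_{\cE_1}R)$.
So the left side is at least
\[
I(X_\cJ;R|X_{\cE_1})=H(R|X_{\cE_1})-H(R|X_{\cE_1}X_\cJ).
\]
Again by weak monotonicity, $H(R|X_{\cE_1})\ge-H(R|X_{\cE_2}X_\cJ)$.
Averaging over $M$ completes the proof.
\end{proof}

\section{Limits in Performance Analysis}\label{limits}

\subsection{Delay on the Memoryless Link}

The \emph{delay exponent} $\theta(C,Q)$ is the supremum of the numbers $\theta$ for which, for arbitrarily large $T$, some code with rates at least $(C,Q)$ has error at most $e^{-\theta T}$ at every $t$.
Let
\begin{align*}
D(a\|p)&=a\ln\frac ap+(1-a)\ln\frac{1-a}{1-p},\\
\lambda(a)&=1+\frac{\min\{a,\,2-2p-a\}}{1-2p}.
\end{align*}
The capacity region is $C/(1-p)+Q/(1-2p)\le1$ \cite{devetakshor}.

\begin{theorem}\label{delay}
Let $C,Q\ge0$ and $0<C/(1-p)+Q/(1-2p)<1$.
Then $\theta(C,Q)=D(a^*\|p)$, where $a^*$ is the unique solution in $(p,1)$ of
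\[
C+\lambda(a)\,Q=1-a .
\]
\end{theorem}

\begin{proof}
Since $Q<1-2p$, the function $1-a-\lambda(a)Q-C$ is strictly decreasing.
It is positive at $a=p$ and negative at $a=1$, so $a^*$ is well defined.

\emph{Converse.}
Take a sequence of codes with exponent $\theta>D(a\|p)$, where $p<a<1$.
It suffices to show that $C+\lambda(a)Q\le1-a$, i.e., $a\le a^*$.

Raise the erasure probability from $p$ to $a$ on $[t,t+T]$ only.
Fix $0<\gamma<\theta-D(a\|p)$.
Under the new law, the likelihood ratio to the old law is at most $e^{(T+1)(D(a\|p)+\gamma)}$ with probability $1-o(1)$.
Both kinds of error are averages over the pattern of numbers in $[0,1]$.
So the new error at $t$ is at most
\[
\varepsilon=e^{-\theta T}e^{(T+1)(D(a\|p)+\gamma)}+o(1),
\]
which tends to zero with $T$, uniformly in $t$.
The old error is at most $\varepsilon$ as well.
Below, $\gtrsim$ means an inequality up to $O(1/L)$ and a multiple of $\delta$ that depends only on $a$ and $p$.

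Let $\cS_x$ contain each slot independently with probability $x$, and set
\[
f(x)=\tfrac1L\,\Ex H(X_{\cS_x}|M).
\]
Then $f(0)=0$ and $f'(x)=\frac1L\sum_t\Ex H(X_t|X_{\cS_x\setminus\{t\}}M)$.
The derivative is nonincreasing by strong subadditivity, so $f$ is concave.

Put each slot independently in $\cE_1$, $\cE_2$, or $\cJ$, with probabilities $p$, $p$, and $1-2p$.
Lemma~\ref{singleton} and \eqref{sum} give
\begin{equation}\label{gap}
f(1-p)-f(p)\gtrsim k .
\end{equation}

Next, couple $\cA=\cS_{1-a}\subseteq\cG=\cS_{1-p}$ independently in each slot.
Let $\phi=\frac1L\Ex H(X_\cA)-c$, so that
\begin{equation}\label{phi}
\phi\le(1-a)n-c,\qquad\phi\le f(1-a).
\end{equation}
We have $H(X_\cG R|M)\ge H(X_\cG|M)-kL$.
Hence Lemma~\ref{genie} gives $\phi\gtrsim2k+\frac{1-a}{1-p}(f(1-p)-2k)$, i.e.,
\begin{equation}\label{main}
(1-p)\phi\gtrsim2(a-p)k+(1-a)f(1-p).
\end{equation}

Suppose $a\le1-p$.
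Concavity gives $f(p)\ge pf(1-a)/(1-a)$.
By \eqref{gap} and \eqref{phi}, $f(1-p)\gtrsim k+p\phi/(1-a)$.
Then \eqref{main} becomes
\[
(1-2p)\phi\gtrsim(1-2p+a)k .
\]

Suppose $a>1-p$.
The slope of $f$ over $[1-a,1-p]$ is at least its slope over $[p,1-p]$.
So $f(1-p)\gtrsim\phi+(a-p)k/(1-2p)$.
After division by $a-p$, \eqref{main} becomes
\[
\phi\gtrsim\Big(2+\frac{1-a}{1-2p}\Big)k .
\]

In both cases $\phi\gtrsim\lambda(a)k$.
With \eqref{phi} and $L\to\infty$, we obtain $c+\lambda(a)k\le(1-a)n+O(\delta)$.
As $T\to\infty$, $\delta=o(1+k+c)$, and the claim follows.

\emph{Achievability.}
Fix $a\in(p,a^*)$.
Take a systematic Reed--Solomon code with $m=T+1$, $v=0$, and $u=\lfloor(1-a)m\rfloor$.
A block is \emph{good} if it has at most $m-u$ erasures.
All symbols of a good block are determined by its end, hence within the deadline.
By the Chernoff bound, a block is bad with probability at most $e^{-mD(a\|p)}$.

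We divide the packet among four services.
Their costs are counted in transmitted qudits, up to terms that vanish as $T\to\infty$ and $\gamma\to0$.

\begin{enumerate}[wide, labelindent=0pt]
\item \emph{Supply.}
Halves of new pairs are sent in a quantum MDS code that spans $\ell$ slots, with $r=\lceil(p+\gamma)\ell\rceil$.
A pair costs $1/(1-2p)$.
The failure probability of a supply block tends to zero as $\ell\to\infty$.
No deadline applies here.

\item \emph{Digits.}
A classical lane carries $2u$ digits in $2m$ qudits, so a digit costs $1/(1-a)$.

\item \emph{Teleportation.}
As in \cite{grassl}, a qudit is teleported with one pair and two protected digits.
It costs $2/(1-a)+1/(1-2p)$.

\item \emph{Coherent coding.}
A block of a coherent lane takes $2u$ pairs from the block that started $m$ slots earlier, and $m-u$ pairs from the supply.
To stop errors from propagating, every $T$th block of each such chain takes all its pairs from the supply.
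On average, $u$ qudits need $m$ transmitted qudits and $m-u+2u/T$ new pairs.
So a qudit costs $(1+a/(1-2p))/(1-a)$.
\end{enumerate}

The smaller of the last two costs is $\lambda(a)/(1-a)$, and we use that service for the quantum data.
We have $C+\lambda(a)Q<1-a$.
Hence, for small $\gamma$, large $T$, and $n$ much larger than $m$, a packet holds enough lanes for the rates $(C,Q)$, together with a supply whose rate exceeds the average demand for pairs.
The cumulative demand and supply are deterministic and stay within a constant of linear growth.
So a finite warm-up makes every pair available on time.

The data of slot $t$ are recovered exactly if the blocks started in $(t-mT,t]$ are good and the supply blocks feeding them are decoded.
Parallel lanes see the same erasures, so the first condition fails with probability at most $mTe^{-mD(a\|p)}$.
The number of supply blocks involved is bounded in terms of $n$ and $T$.
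We choose $\ell$, and then $d$, so large that the second condition fails with probability at most $e^{-mD(a\|p)}$.
Thus $\theta(C,Q)\ge D(a\|p)$, and we let $a\uparrow a^*$.
\end{proof}

\subsection{Throughput on the Sliding-Window Link}

\begin{theorem}\label{throughput}
Let $\kappa=T-N+1$ and $K=\min\{\kappa,\,W-N-B\}$.
If $T\ge B$ and $K\ge1$, the largest quantum rate is
\[
Q=\frac{K}{K+2B}.
\]
Otherwise it is zero.
Moreover, if $T\ge B$, every code satisfies
\begin{equation}\label{triangle}
(\kappa+B)\,C+(\kappa+2B)\,Q\le\kappa .
\end{equation}
If also $W\ge T+B+1$, this triangle is the closure of the set of achievable rates.
\end{theorem}

The construction needs two classical lemmas.

\begin{lemma}\label{nest}
If $N<B<W$, every $(W,B,N)$-admissible pattern is $(W+1,B,N+1)$-admissible.
\end{lemma}

\begin{proof}
A window of length $W+1$ has two subwindows of length $W$.
If one of them has at most $N$ erasures, the window has at most $N+1$.
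Otherwise each contains a single run that meets their overlap, so the window contains a single run.
This run cannot cover both end slots, since $B<W$.
It therefore lies in a subwindow and has length at most $B$.
\end{proof}

The second lemma gives a code with two classes of symbols, a type studied in \cite{fongmux}\cite{yuan}.
Its zero pattern extends the idea of \cite{fong}\cite{krishnan}.

\begin{lemma}\label{code}
Let $1\le N\le B$, $u\ge B-N+1$, and $W=u+B+N$.
For large $d$, there is a systematic code with $B$ background symbols, $u$ urgent symbols, and $B$ parities such that, under every $(W,B,N)$-admissible pattern, each urgent symbol is determined with delay at most $u+N-1$, and the codeword is determined by the end of the block.
\end{lemma}

\begin{proof}
Let $\mu=B-N$ and $m=u+2B$.
We define a parity-check matrix with rows $0,\dots,B-1$.
Row $i$ has distinct indeterminates at the positions $0,\dots,B+u+i$ and zeros elsewhere, with one exception.
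For $0\le j<\mu$, the \emph{special} row $j+N-1$ is also zero on
\[
[j+1,\,B-1]\ \cup\ [B+j+1,\,2B+j-1].
\]
Since $u+N-1\ge B$, this row has indeterminates at $j$, at $B+j$, and from $2B+j$ to its last position $B+u+j+N-1$.

For large $d$, we can substitute elements of $\mathbb F$ so that no nonzero minor vanishes.
Every submatrix then keeps its generic rank, and row $i$ defines the parity $y_{B+u+i}$.
We need two facts.

(a) \emph{On any set of rows where a column has $N$ indeterminates, it lies outside the span of any $N-1$ other columns.}
Indeed, some nonzero combination of those $N$ rows vanishes on the other columns.
Its coefficients can be chosen free of the indeterminates of the given column, so it does not vanish on that column.

(b) \emph{Any $B$ consecutive columns $t,\dots,t+B-1$ are independent.}
It suffices to match them to the rows through indeterminates.
If $t>B+\mu$, match $t+i$ to row $i$.
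This works because $t\le B+u$ and $t+j+N-1\ge2B+j$.

If $t\le B+\mu$, all the columns are below $2B+\mu$.
For $j<\mu$, the column congruent to $j$ modulo $B$ is $j$, $B+j$, or $2B+j$, and we match it to row $j+N-1$.
The other $N$ columns are below $2B$.
Counting from zero, the $i$th smallest is at most $2B-N+i\le B+u+i$.
We match them in order to the rows $0,\dots,N-2$ and $B-1$.

We now decode in stages $j=0,\dots,\mu-1$.
Stage $j$ takes place at position $j+W-1$, where the rows up to $j+N-1$ are complete.
It recovers $y_j$ and $y_{B+j}$, given $y_i$ and $y_{B+i}$ for $i<j$.
All unknown symbols in these rows lie in the window $[j,j+W-1]$.

If the window has at most $N$ erasures, (a) applies, since the columns $j$ and $B+j$ have indeterminates in the rows $0,\dots,N-2$ and $j+N-1$.
Otherwise its erasures form a run of length at most $B$.
A run containing $j$ lies in $[j,B+j-1]$, and a run containing $B+j$ lies in $[j+1,2B+j-1]$.
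In either case, the wanted symbol is the only unknown in the special row $j+N-1$.

At the end of the block, all unknown symbols lie in $[\mu,m-1]$, which is again a window.
If its erasures form a run of length at most $B$, (b) applies.
Otherwise (a) applies to each information column, with the rows $0,\dots,N-2$ and $B-1$.

Thus $y_{B+j}$ is known by position $\min\{j,\mu\}+W-1$, which is at most $(B+j)+(u+N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{throughput}]
\emph{Achievability.}
Let $T\ge B$ and $K\ge1$.
Since $K+B+N\le W$, every pattern of the link is $(K+B+N,B,N)$-admissible.
By Lemma~\ref{nest}, it is $(K+B+N',B,N')$-admissible whenever $N\le N'\le B$.

Take $N'=\max\{N,B-K+1\}$ and apply Lemma~\ref{code} with $u=K$ and $N'$ in place of $N$.
The delay is $K+N'-1=\max\{K+N-1,B\}\le T$.
The coherent lane of this code has rate $K/(K+2B)$.
Each block consumes $m+u=2K+2B$ pairs and returns $2(u+v)=2K+2B$ pairs.
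So the lane runs forever on a finite initial stock.

Taking $N'=B$ shows that any $K+2B$ consecutive slots contain at most $B$ erasures.
Hence the quantum MDS code with $\ell=K+2B$ and $r=B$ delivers the stock without error in a finite warm-up.

If $W\ge T+B+1$, then $K=\kappa$, and this lane attains the quantum corner of \eqref{triangle}.
For the classical corner, fix the background symbols to zero and omit them.
This gives a classical lane of rate $\kappa/(\kappa+B)$.
Parallel lanes of the two kinds approach every point between the corners.

\emph{Converse.}
If $T<B$, the link may erase all of $[t,t+T]$.
Then $\hat S_t$ is independent of $R_t$, so $k=0$.

Let $T\ge B$.
Consider the periodic pattern of \cite{badr}, in which $B$ erased slots alternate with $\kappa$ received slots.
Give it a uniformly random phase, and let $\cA$ be its received set.
The pattern need not be admissible.
However, its restriction to $[t,t+T]$ either is a single run of length at most $B$, or contains a full gap and thus has at most $T+1-\kappa=N$ erasures.
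This restriction, with no other erasures, is admissible.

So Lemma~\ref{genie} applies with $\cG$ the set of all slots, $\alpha=\kappa/(\kappa+B)$, and $\beta=1$.
We have $\Ex H(X_\cA)\le\alpha nL$ and $H(X_\cG R|M)\ge0$.
Letting $L\to\infty$ gives $\alpha n\ge2k+c-\alpha k$, which is \eqref{triangle}.
In particular, $Q\le\kappa/(\kappa+2B)$.

Next, let $\cE_1$ consist of runs of length $B$ separated by gaps of length $W-N$.
This pattern and its shifts are admissible, since a window that meets two runs has at most $N$ erasures.
Let $\cE_2=(\cE_1+B)\setminus\cE_1$, and let $\cJ$ be the remaining slots.
The density of $\cJ$ is $K'/(K'+2B)$, where $K'=\max\{0,W-N-B\}$.

Each set $\cE_i\cup\cJ$ contains the received set of an admissible pattern, so \eqref{sum} holds for it.
Lemma~\ref{singleton} gives $2n|\cJ\cap[0,L)|\ge2kL-O(1)$.
Hence $Q\le K'/(K'+2B)$, and the two bounds together prove the theorem.
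\end{proof}

\subsection{Quantum Stream Characteristics}

\begin{enumerate}[wide, labelindent=0pt]
\item \emph{Streams and blocks.}
For $Q=0$, Theorem~\ref{delay} gives $D(1-C\|p)$, the block exponent, in agreement with Pinsker.
A quantum block code on $T+1$ packets has exponent at most $D(\frac{1-Q}2\|p)$.
Otherwise the change of measure above would make it reliable beyond the capacity of a noisier erasure link.
For $C=0$, Theorem~\ref{delay} gives instead
\[
a^*=\max\Big\{\frac{(1-2p)(1-Q)}{1-2p+Q},\ 1-\frac{2Q(1-2p)}{1-2p-Q}\Big\}.
\]
The first term exceeds $(1-Q)/2$ for every $0<Q<1-2p$, so the quantum analogue of Pinsker's bound fails at all these rates.
Near capacity, the ratio of the exponents tends to $(1-p)^2/(1-2p)^2$, which is unbounded as $p\to1/2$.
For $p=Q=1/4$, the exponents are about $0.144$ and $0.038$.

\item \emph{Deadline and window.}
The classical throughput does not depend on $W$ once $W>T$, whereas the quantum throughput saturates only at $W=T+B+1$.
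For $B=N$, it then equals $(T+1-N)/(T+1+N)$, while the Singleton bound limits a block of $T+1$ packets to $\max\{0,1-2N/(T+1)\}$.
For $N=2$, $T=3$, and $W=6$, these rates are $1/3$ and $0$.
Some warm-up is necessary when $T<2N$, since otherwise $S_0$ could be recovered from each of two disjoint halves of $[0,T]$.

\item \emph{Multiplexing and service.}
On the memoryless link, at the exponent $D(a\|p)$, one qubit displaces exactly $\lambda(a)$ bits, and joint coding of the two streams gains nothing.
The link thus acts as a server of rate $1-a$ for the additive load $C+\lambda(a)Q$.
For this link, that answers the multiplexing and service questions of \cite{sun}.
On the sliding-window link, a code is a server of constant rate $k$ followed by a fixed delay.
This is a rate-latency service curve, to which the usual end-to-end backlog and delay bounds \cite{leboudec} apply.
\end{enumerate}

\section{Conclusion}\label{conclusion}

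A quantum link can work for data that have not yet arrived, and we have determined the resulting delay exponent and throughput for the two standard models of packet loss.
Our converses hold for every packet size, but the matching codes use large packets and noiseless memories.
We have not determined the exponent for single-qubit packets, the multiplexing region of the sliding-window link for $W\le T+B$, or the best coding across several hops.

\end{document}
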